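\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\ind}{\operatorname{index}}
\newcommand{\face}{\operatorname{face}}

\begin{document}

\title{Tropical Implicitization without Genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sturmfels, Tevelev and Yu computed the tropical variety of the image of a map with generic coefficients from Newton polytopes. We show that every complex rational map in at least two variables obeys a formula of the same kind, multiplicities included, after a birational change of its parameters. In any characteristic, such a change makes the Newton polytopes of the numerators and denominators determine that of the implicit equation.
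\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field and let $f_1,\ldots,f_n$ be non-zero elements of $K=k(t_1,\ldots,t_d)$. The implicitization problem asks for the prime ideal $I\subset k[y_1,\ldots,y_n]$ of relations among the $f_i$. Its tropical version asks for the fan $\cT(I)\subset\RR^n$ and the multiplicities of its maximal cones. When $I=\langle g\rangle$, this is the same as asking for the Newton polytope $Q$ of $g$. Except in Remark \ref{rem:fibers}, we assume that the degree
$$\delta\,=\,[K:k(f_1,\ldots,f_n)]$$
is finite, so that $\cT(I)$ has dimension $d$.

Sturmfels, Tevelev and Yu \cite{STY} solved the tropical problem for Laurent polynomials with generic complex coefficients. They wrote $\cT(I)$ as a union of cones $\Psi(C)+\RR^J_{\geq0}$, where $\Psi$ is the tropicalization of the map $f$ and $C$ is a normal cone of the sum of the Newton polytopes. Each cone is weighted by a mixed volume times a lattice index; this was proved in \cite{ST}. Esterov and Khovanskii \cite{EK} identified $Q$ with a mixed fiber polytope, common denominators were added in \cite{DHM}, and \cite{RST} gives a recent account. These formulas all require genericity. For arbitrary coefficients, curves were treated by D'Andrea and Sombra \cite{DS}. In higher dimension one uses geometric tropicalization \cite{HKT,ST,Cu}, whose answer is phrased in terms of the boundary of a compactification instead of Newton polytopes.

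We show that genericity can be traded for a choice of coordinates. By {\em coordinates} we mean elements $x_1,\ldots,x_d$ that generate $K$ over $k$. Passing from $t$ to $x$ is a Cremona transformation, so it changes neither $I$ nor $\delta$. Among the cones of \cite{STY} we single out those that we call {\em simple}. They are recognized from the Newton polytopes alone, and they lie in $\cT(I)$ whatever the coefficients are. Our main result states that, for $d\geq2$ and in characteristic zero, {\em every} map has coordinates in which its simple cones add up to $\cT(I)$, with the exact multiplicities.

Here is a small instance.

\begin{Example}\label{ex:quadrics}
The quadrics
$$f_1=t_1^2+t_1t_2-2t_2^2,\qquad f_2=t_1^2-2t_1t_2+t_2^2,\qquad f_3=-2t_1^2+t_1t_2+t_2^2$$
from \cite[\S5.3]{STY} cover the plane $y_1+y_2+y_3=0$ with degree $\delta=2$. Thus $\delta\cdot\cT(I)$ consists of the three half-planes $\RR(1,1,1)+\RR_{\geq0}e_i$, each with weight $2$. The generic formula predicts weight $4$. In the coordinates $x_1=t_1-t_2$ and $x_2=(t_1+2t_2)/(t_1-t_2)$ the map reads
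$$f\,=\,\bigl(x_1^2x_2,\ x_1^2,\ -x_1^2(1+x_2)\bigr).$$
Its tropicalization $\Psi(w)=2w_1(1,1,1)+(w_2,0,\min(0,w_2))$ covers two of the half-planes. The Newton segment of $1+x_2$ supplies the third. All three cones are simple and have lattice index $2$. \qed
\end{Example}

In this example the new coordinates make the map generic. That is not possible in general. For one arrangement of five lines in $\CC^2$, the formula of \cite{STY} is wrong in all coordinates (Proposition \ref{prop:web}), so some of its cones have to be left out.

The idea of reparametrizing before tropicalizing is due to Draisma and Frenk \cite{DF}. They proved, in characteristic zero, that a dominant reparametrization makes the image of $\Psi$ cover a neighborhood of a sufficiently general point of $\cT(I)$. Our reparametrizations are birational, which is what allows us to count multiplicities, and our formula accounts for the whole fan. The coordinates depend on the coefficients of $f$. We prove that they exist, but we make no claim that they can be found efficiently.

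The paper has four further sections. Section 2 states and proves the main result, Theorem \ref{thm:main}. Section 3 contains examples. In Section 4 we obtain the multiplicities from $\Psi$ alone, in any characteristic and without resolution of singularities. In Section 5 we use this to recover $\cT(I)$ and $Q$ from the Newton polytopes of the numerators and denominators of the $f_i$.

\section{The tropical variety for arbitrary coefficients}

Fix coordinates $x$. A {\em factorization} of $f$ is an expression
\begin{equation}\label{eq:fact}
f_i\,=\,c_i\,x^{a_i}\prod_{j=1}^m h_j^{b_{ij}}\qquad(i=1,\ldots,n),
\end{equation}
where $c_i\in k^*$, $a_i\in\ZZ^d$, $b_{ij}\in\ZZ$, and the $h_j$ are non-zero Laurent polynomials in $x$. We put $b_j=(b_{1j},\ldots,b_{nj})\in\ZZ^n$. In the {\em irreducible factorization}, the $h_j$ are irreducible and pairwise non-associate, and no $b_j$ is zero.

Let $P_j$ be the Newton polytope of $h_j$, let $\psi_j(w)=\min\{w\cdot p:p\in P_j\}$, and let $\ini_w(h_j)$ be the sum of the terms of $h_j$ of least $w$-weight. The tropicalization $\Psi:\RR^d\to\RR^n$ of $f$ is given by
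$$\Psi_i(w)\,=\,a_i\cdot w+\sum_j b_{ij}\,\psi_j(w).$$
It depends on the coordinates but not on the factorization.

A {\em pair} $(C,J)$ consists of a relatively open cone $C$ of the inner normal fan of $P_1+\cdots+P_m$ and a subset $J\subseteq\{1,\ldots,m\}$ with $\dim C+|J|=d$. To a pair we attach the cone
$$\sigma(C,J)\,=\,\Psi(\overline C)+\RR_{\geq0}\{b_j:j\in J\}\ \subset\ \RR^n.$$
If this cone has dimension $d$, then $\ind(C,J)$ is the index, in its saturation, of the lattice generated by $\Psi(C\cap\ZZ^d)$ and the $b_j$ with $j\in J$. Otherwise $\ind(C,J)=0$.

Up to monomial factors, the initial forms $\ini_C(h_j)$ are functions on the $|J|$-dimensional torus with character lattice $C^\perp\cap\ZZ^d$. Let $S(C,J)$ be the subscheme of that torus given by
\begin{equation}\label{eq:system}
\ini_C(h_j)=0\ \hbox{ for } j\in J,\qquad \ini_C(h_j)\neq0\ \hbox{ for } j\notin J.
\end{equation}
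We write $N(C,J)$ for the number of its isolated points, counted with multiplicity.

We call $(C,J)$ {\em simple} if $\face_C(P_j)$ is a vertex for $j\notin J$ and an edge for $j\in J$, and the vectors joining the endpoints of these edges form a basis of $C^\perp\cap\ZZ^d$. In that case \eqref{eq:system} is a unimodular system of binomials. Hence $S(C,J)$ is one reduced point and $N(C,J)=1$, for all coefficients.

To compare weighted sums of cones we evaluate them at points. A real vector is {\em very general} if its entries span a $\QQ$-vector space of dimension exactly $d$. Such a vector lies in a unique rational subspace of dimension $d$, and in no smaller one. On the set of very general vectors, $[\sigma]$ denotes the indicator function of a cone $\sigma$, and $[\cT(I)]$ denotes the multiplicity function of $\cT(I)$, extended by zero.

\begin{Theorem}\label{thm:main}
Let $f_1,\ldots,f_n\in K^*$ have arbitrary coefficients.
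\begin{enumerate}
\item For all coordinates and all factorizations,
\begin{equation}\label{eq:ineq}
\delta\cdot[\cT(I)]\ \geq\ \sum_{(C,J)}N(C,J)\cdot\ind(C,J)\cdot[\sigma(C,J)].
\end{equation}
\item If $d\geq2$ and $k$ has characteristic zero, then there are coordinates in which the irreducible factorization gives equality in \eqref{eq:ineq}, and only simple pairs with $|J|\leq d-1$ contribute. In these coordinates,
\begin{equation}\label{eq:main}
\delta\cdot[\cT(I)]\ =\sum_{(C,J)\ \mathrm{simple}}\ind(C,J)\cdot[\sigma(C,J)].
\end{equation}
\end{enumerate}
\end{Theorem}

The right hand side of \eqref{eq:main} involves only the polytopes $P_j$ and the exponents in \eqref{eq:fact}. To compare with \cite{STY}, let the $f_i$ be generic complex Laurent polynomials and take $x=t$ and $h_j=f_j$. Then $b_j=e_j$, and $N(C,J)$ is the mixed volume of the faces $\face_C(P_j)$, $j\in J$, by Bernstein's Theorem. Equality in \eqref{eq:ineq} is then the content of \cite[Theorems 2.1 and 4.1]{STY}, with the factor $\delta$ as in \cite[\S5]{ST}. Part (2) says that the same equality holds for every map once the coordinates are well chosen.

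The proof takes place on the graph
$$G\,=\,\{(x,s)\in(k^*)^{d+m}\,:\,s_j=h_j(x)\hbox{ for all }j\}.$$
This is an irreducible variety with function field $K$. By \eqref{eq:fact}, it maps to $V(I)$ with degree $\delta$ under a translated monomial map. Let $\mu:\RR^{d+m}\to\RR^n$ be the corresponding linear map. The Sturmfels--Tevelev formula \cite[Theorem 1.1]{ST}, which holds over any field by \cite[Theorem 13.17]{Gu}, states that for very general $\gamma\in\RR^n$,
\begin{equation}\label{eq:push}
\delta\cdot[\cT(I)](\gamma)\ =\sum_{v\in\cT(G),\ \mu(v)=\gamma}[\cT(G)](v)\cdot\bigl[L_\gamma\cap\ZZ^n:\mu(L_v\cap\ZZ^{d+m})\bigr].
\end{equation}
Here $L_\gamma$ and $L_v$ are the rational $d$-dimensional subspaces through $\gamma$ and $v$.

Each $v$ in this sum has the form $(\nu(x),\nu(h))$ for a real valuation $\nu$, trivial on $k$, on the function field of an irreducible subvariety of $G$; see \cite{BG}. The values of $\nu$ have rational rank at least $d$, so Abhyankar's inequality forces that subvariety to be $G$. Hence
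\begin{equation}\label{eq:val}
v=(\nu(x),\nu(h))\quad\hbox{for a real valuation $\nu$ of $K/k$ with }\nu(f)=\gamma.
\end{equation}

Each pair gives a $d$-dimensional cone
$$\widehat C_J\,=\,\bigl\{(w,\psi(w)+\lambda)\,:\,w\in C,\ \lambda_j>0\hbox{ for }j\in J,\ \lambda_j=0\hbox{ for }j\notin J\bigr\}.$$
These cones are pairwise disjoint. The closure of $\mu(\widehat C_J)$ is $\sigma(C,J)$, and for $v\in\widehat C_J$ the lattice index in \eqref{eq:push} is $\ind(C,J)$. The following lemma is an instance of the principle that proper intersections lift; compare \cite{OP}.

\begin{Lemma}\label{lem:cones}
At very general points of $\widehat C_J$ we have $[\cT(G)]\geq N(C,J)$, with equality if $S(C,J)$ is finite.
\end{Lemma}

\begin{proof}
It suffices to compute the multiplicity at a general integer point $v\in\widehat C_J$. The $v$-initial form of $s_j-h_j$ is $-\ini_C(h_j)$ for $j\in J$, and it is $s_j-\ini_C(h_j)$ for $j\notin J$. These forms define a scheme $V\cong S(C,J)\times(k^*)^d$, which contains the initial degeneration $\ini_v(G)$. We show that the two agree at the generic point $\eta$ of each $d$-dimensional component of $V$. Both assertions follow from this.

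Act on the $m$ equations of $G$ by $\epsilon^v$ and remove the powers of $\epsilon$. This gives a scheme $\mathcal V\subset(k^*)^{d+m}\times\bA^1$ whose fiber at $\epsilon=0$ is $V$. In the regular local ring of the ambient space at $\eta$, the $m$ equations and $\epsilon$ form a system of parameters, and hence a regular sequence. So $\epsilon$ is a non-zerodivisor on $\mathcal V$ at $\eta$. Therefore $\mathcal V$ agrees at $\eta$ with the closure of $\mathcal V\cap\{\epsilon\neq0\}$, whose special fiber is $\ini_v(G)$.
\end{proof}

For part (2) we need two lemmas on birational maps. A {\em tower} is a variety obtained from $\PP^d$ by successively blowing up smooth irreducible centers. The first lemma extends an argument of Gromov \cite[p.~885]{Gr}, written out in \cite[Proposition 2.6]{BB}, from one point to finitely many.

\begin{Lemma}\label{lem:chart}
Every finite subset of a tower lies in an open set that is isomorphic to an open subset of $\bA^d$.
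\end{Lemma}

\begin{proof}
This is clear for $\PP^d$. Let $X'\to X$ be the blow-up of a smooth irreducible center $W$ of dimension $e\leq d-2$. Let $F'\subset X'$ be finite, with image $F\subset X$. By induction we identify a neighborhood of $F$ with an open subset of $\bA^d$. We may assume that $F$ meets $W$. Write $\overline W$ for the closure of $W$ in $\bA^d$.

A point of $F'$ over $p\in W$ is a normal direction to $W$ at $p$. Choose general linear coordinates $(u,u')$, where $u$ has $e+1$ components. Then the projection $u$ has the following properties:
\begin{itemize}
\item[(a)] it is finite on $\overline W$;
\item[(b)] the fiber through $p\in F$ contains no point of $\overline W$ other than $p$;
\item[(c)] it is injective on the span of $T_pW$ and any normal direction at $p$ in $F'$.
\end{itemize}
Indeed, each condition asks that $\PP(\ker u)$, which has dimension $d-e-2$, avoid a subset of $\PP^{d-1}$ of dimension at most $e$.

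The image $H=u(\overline W)$ is an irreducible hypersurface $\{\varphi(u)=0\}$, and it misses $u(F\setminus W)$. For $p\in F\cap W$, the fiber of the finite map $\overline W\to H$ over $u(p)$ is the reduced point $p$. By Nakayama's Lemma, this map is an isomorphism near $u(p)$. So the restriction of $u'$ to $W$ is a vector of functions in the semilocal ring of $H$ at $u(F\cap W)$. Lift it to a vector $\rho(u)$ of rational functions that are regular at all points of $u(F)$.

At $p\in F\cap W$, the $d-e$ functions $\varphi(u)$ and $u'-\rho(u)$ vanish on $W$ and have independent differentials, so they generate its ideal. By (c), the differential of $\varphi(u)$ is non-zero on each normal direction in $F'$. Thus $\varphi(u)$ is a local equation of the exceptional divisor at the points of $F'$ over $W$. It is a unit at the other points of $F'$. Consequently the birational map
$$\bigl(u,\ (u'-\rho(u))/\varphi(u)\bigr)\,:\,X'\dashrightarrow\bA^d$$
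is a local isomorphism at every point of $F'$. A birational map of varieties is an open immersion on the locus where it is a local isomorphism.
\end{proof}

The second lemma uses interpolation by shears and overshears, as in \cite{Fo}.

\begin{Lemma}\label{lem:jets}
Let $X$ and $Z$ be towers of dimension $d\geq2$, and let $p_1,\ldots,p_r\in X$ and $q_1,\ldots,q_r\in Z$ be two lists of distinct points. For each $l$, fix regular parameters $z_1,\ldots,z_d$ at $p_l$ and $\xi_1,\ldots,\xi_d$ at $q_l$. There is a birational map $X\dashrightarrow Z$ which, for every $l$, is a local isomorphism from $p_l$ to $q_l$ under which
\begin{equation}\label{eq:jet}
z_i\ \equiv\ \xi_i+R_i(\xi)\pmod{\fm^3}\qquad(i=1,\ldots,d).
\end{equation}
Here $\fm$ is the maximal ideal, and $R_i$ is a quadratic form in which $\xi_j^2$ has a non-zero coefficient for every $j\neq i$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:chart} we may take $X=Z=\bA^d$. We work on one point at a time, say $p_1=0$, without changing the $2$-jets at the others. Let $v$ be a vector parallel to none of $p_2,\ldots,p_r$, and let $\ell$ be a linear form that vanishes on $v$ and on none of these points. Consider the maps
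$$x\ \longmapsto\ x+\alpha(\ell(x))\,\beta(x)\,v,$$
where $\beta$ is an affine-linear function and $\alpha$ is a univariate polynomial with triple zeros at $\ell(p_2),\ldots,\ell(p_r)$. The $2$-jet of $\alpha$ at $0$ can be prescribed. Such a map has the identity as its $2$-jet at $p_2,\ldots,p_r$. It is affine-linear on each line parallel to $v$, so it is birational as soon as its derivative at $0$ is invertible. We make three choices in turn.

First, $\beta=1$ and $\alpha(0)=1$ give an automorphism that moves $p_1$ to $v$. Thus any one point can be moved to a general position while the others stay fixed. By moving both lists to a common general list, we arrange that $p_l=q_l$ for all $l$.

Second, a linear form $\beta$ with $\beta(v)\neq-1$, together with $\alpha(0)=1$, gives the derivative $x\mapsto x+\beta(x)v$ at $0$. As $v$ runs over a general basis, these derivatives include all elementary matrices, so they generate $\mathrm{GL}_d(k)$. Hence we can arrange that $z_i\equiv\xi_i\pmod{\fm^2}$ at every point.

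Third, $\beta=1$ and $\alpha\equiv c\ell^2\pmod{\ell^3}$ give the $2$-jet $x+c\,\ell(x)^2v$. This changes the coefficient of $\xi_j^2$ in $z_i$ by $\pm c\,\ell(\partial/\partial\xi_j)^2\,d\xi_i(v)$. For general $\ell$ and general $v\in\ker\ell$, these are non-zero multiples of $c$. A general $c$ now gives \eqref{eq:jet}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from Lemma \ref{lem:cones} by keeping only those terms of \eqref{eq:push} for which $v$ lies in one of the disjoint cones $\widehat C_J$.

We turn to part (2). By Hironaka's Theorem \cite{Hi}, there is a tower $X$ with function field $K$ on which all zeros and poles of the $f_i$ lie in a simple normal crossing divisor $D$. Let $p_1,\ldots,p_r$ be the points at which $d$ components of $D$ meet. At each of them, let $z_1,\ldots,z_d$ be local equations of these components. Next, blow up torus fixed points of $\PP^d$ repeatedly, until the resulting toric tower $Z$ has distinct fixed points $q_1,\ldots,q_r$. This is possible because $d\geq2$. At each $q_l$, let $\xi_1,\ldots,\xi_d$ be the toric coordinates; they form a basis of the character lattice. Identify $K$ with $k(Z)$ by Lemma \ref{lem:jets}, and let $x$ be the coordinates on the torus of $Z$. Take the irreducible factorization of $f$ in these coordinates.

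We claim that every $v$ occurring in \eqref{eq:push} lies in $\widehat C_J$ for a simple pair with $|J|\leq d-1$. Since $[\cT(G)]=1$ on these cones by Lemma \ref{lem:cones}, the claim turns \eqref{eq:push} into \eqref{eq:main}, with the sum restricted to $|J|\leq d-1$. By part (1), no other pair can then contribute.

Let $\nu$ be as in \eqref{eq:val}. At the center of $\nu$ on $X$, each $f_i$ is a unit times a Laurent monomial in the equations of the components of $D$. The values $\nu(f_i)$ have rational rank $d$. Hence the center is one of the points $p_l$, each of $z_1,\ldots,z_d$ occurs in one of these monomials, and the positive numbers $\lambda_i=\nu(z_i)$ are linearly independent over $\QQ$. The local ring at $p_l$ is $\cO=k[\xi]_{(\xi)}$. After a change of basis in the character lattice we may assume that $x=\xi$. After multiplying by monomials we may assume that the $h_j$ are polynomials not divisible by any $\xi_i$.

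By \eqref{eq:jet}, the prime $z_i$ of $\cO$ is not associate to any of $\xi_1,\ldots,\xi_d$. Compare the two factorizations of each component of $f$ in the factorial ring $\cO$. After relabeling, we find that $h_i$ is a unit times $z_i$ for $i\leq d$, and that $h_j$ is a unit of $\cO$ for $j>d$.

Suppose that $\lambda_1$ is the smallest of the $\lambda_i$, and put $w=\nu(\xi)$. Inverting \eqref{eq:jet} gives $\xi_i\equiv z_i-R_i(z)\pmod{\fm^3}$. Every monomial in $z$ of degree at least two, other than $z_1^2$, has value greater than $2\lambda_1$. Moreover $\lambda_i\neq2\lambda_1$. Therefore
$$w_1=\lambda_1\qquad\hbox{and}\qquad w_i=\min(\lambda_i,2\lambda_1)>w_1\quad\hbox{for }i\neq1.$$
Let $J=\{i\leq d:\lambda_i>2\lambda_1\}$, and note that $1\notin J$. Since all entries of $w$ are positive, the initial form of a unit of $\cO$ is a constant. So \eqref{eq:jet} shows that, up to non-zero scalars,
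$$\ini_w(h_j)\ =\ \begin{cases}\xi_j+c'_j\,\xi_1^2\ \hbox{ with }c'_j\neq0&\hbox{if }j\in J,\\ \xi_j&\hbox{if }j\leq d\hbox{ and }j\notin J,\\ 1&\hbox{if }j>d.\end{cases}$$
The vectors $e_j-2e_1$ with $j\in J$ are part of a basis of $\ZZ^d$. Hence the normal cone $C$ that contains $w$ has dimension $d-|J|$, and $(C,J)$ is simple. Finally, $\nu(h_j)-\psi_j(w)$ equals $\lambda_j-2\lambda_1>0$ for $j\in J$, and it is zero for $j\notin J$. This means that $v\in\widehat C_J$, as claimed.
\end{proof}

\begin{Remark}\label{rem:fibers}
The description of $\cT(I)$ as a set does not need $\delta<\infty$. Choose the coordinates for the map $(f,t)$ and project to $\RR^n$. Discarding the $h_j$ that do not occur in $f$ turns a simple pair for $(f,t)$ into a simple pair for $f$, whose cone contains the projection of the old one. Conversely, the cone of any simple pair lies in $\mu(\cT(G))=\cT(I)$ by Lemma \ref{lem:cones}. So, for $d\geq2$ and in characteristic zero, every rational map has coordinates in which $\cT(I)$ is the union of the cones of its simple pairs.
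\end{Remark}

\section{Examples}

The three examples below concern curves, the local picture behind the proof, and the limits of the theorem. Here $k=\CC$.

\subsection{Curves}
For $d=1$ no change of coordinates is needed in \eqref{eq:ineq}. The irreducible factors are $h_j=t-c_j$, and $N(\{0\},\{j\})=1$ because the roots $c_j$ are distinct. The vector $b_j$ lists the orders of the $f_i$ at $c_j$, while $\Psi(1)$ and $\Psi(-1)$ list their orders at $0$ and $\infty$. Equality in \eqref{eq:ineq} is the formula of \cite{DS}. With two or more roots the pairs $(\{0\},\{j\})$ are not simple, and the polytopes alone cannot tell whether the roots are distinct. For $d\geq2$, the change of coordinates removes this last dependence on coefficients.

\subsection{One corner of the boundary}
Let $d=2$. A point at which two components of $D$ meet contributes the image of the quadrant of values $(\nu(z_1),\nu(z_2))$. The model for \eqref{eq:jet} is
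$$z_1=\xi_1+\xi_2^2,\qquad z_2=\xi_2+\xi_1^2.$$
On positive weights, the tropicalization of $(z_1,z_2)$ has image $\RR_{\geq0}\{(2,1),(1,2)\}$. The Newton segment of $z_1$ has inner normal $(2,1)$, at which $z_2$ has a vertex. This simple pair adds the cone $\RR_{\geq0}\{(2,1),e_1\}$. Likewise $z_2$ adds $\RR_{\geq0}\{(1,2),e_2\}$. The three cones tile the quadrant. Our coordinates produce this pattern at all corners at once.

\subsection{Five lines}
One might hope for more than Theorem \ref{thm:main}, namely for coordinates in which the formula of \cite{STY} holds verbatim, with a mixed volume in place of every $N(C,J)$. This is false, even for the underlying sets.

\begin{Proposition}\label{prop:web}
Let $f=(t_1,\,t_2,\,1-t_1,\,1-t_2,\,t_1-t_2)$. For all coordinates and all factorizations, there is a pair with positive mixed volume whose cone is two-dimensional and not contained in $\cT(I)$.
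\end{Proposition}

\begin{proof}
Suppose not. Let $u$ be one of the four functions
$$u_1=t_1,\qquad u_2=t_2,\qquad u_3=t_2/t_1,\qquad u_4=(1-t_2)/(1-t_1).$$
We first show that $u\in\CC(x^a)$ for some primitive $a\in\ZZ^2$. Up to sign, $u$ and $1-u$ are Laurent monomials in the $f_i$. The corresponding linear map $\RR^5\to\RR^2$ sends $\cT(I)$ onto a tropical line. Let $\bar b_j$ be the image of $b_j$, and consider only those $j$ for which $\bar b_j\neq0$ and $P_j$ is not a point.

Suppose that these $\bar b_j$ lie on a line through the origin. Then a non-trivial Laurent monomial in $u$ and $1-u$ is a monomial in $x$. So $u$ is algebraic over some $\CC(x^a)$ with $a$ primitive, and that field is algebraically closed in $K$.

Otherwise, whenever $\bar b_j$ and $\bar b_l$ are independent, the cone $\RR_{\geq0}\{b_j,b_l\}$ is not contained in $\cT(I)$. The mixed area of $P_j$ and $P_l$ must then vanish. It follows that all the $P_j$ under consideration are segments parallel to one primitive vector $a$. Thus $u$ and $1-u$ are both monomials times elements of $\CC(x^a)$. Monomials in distinct classes modulo $\ZZ a$ are linearly independent over $\CC(x^a)$, so again $u\in\CC(x^a)$.

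Write $u_i\in\CC(x^{a_i})$. Since $u_1$ is algebraically independent of each other $u_i$, the vector $a_1$ is parallel to none of $a_2,a_3,a_4$. Let $\partial$ be a non-zero torus-invariant derivation that kills $x^{a_3}$. Then
$$\partial t_1/t_1\,=\,\partial t_2/t_2\ \in\ \CC(x^{a_1})\cap\CC(x^{a_2})\,=\,\CC.$$
As $\partial x^{a_1}\neq0$, this shows that $t_1$ is a monomial in $x^{a_1}$. The same argument with $u_4$ shows that $1-t_1$ is a monomial in $x^{a_1}$. But two non-constant monomials cannot add up to $1$.
\end{proof}

\section{Multiplicities in any characteristic}

From now on $k$ has any characteristic and $d\geq2$. We use only the pairs with $J=\emptyset$, all of which are simple. Put
$$[\Psi]\ =\sum_{\dim C=d}\ind(C,\emptyset)\cdot[\Psi(\overline C)].$$
The value of this function at $\gamma$ counts the points of $\Psi^{-1}(\gamma)$, each with the lattice index of the linear part of $\Psi$ there. It depends only on the Newton polytopes of the numerators and denominators of the $f_i$. Theorem \ref{thm:main}\,(1) gives $[\Psi]\leq\delta\cdot[\cT(I)]$ in all coordinates.

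\begin{Theorem}\label{thm:mult}
For any finite set of very general points of $\RR^n$, there are coordinates in which $[\Psi]=\delta\cdot[\cT(I)]$ at all of these points.
\end{Theorem}

A real valuation of $K/k$ is {\em full} if its value group has rational rank $d$. It is {\em monomial} in the coordinates $x$ if the entries of $w=\nu(x)$ are linearly independent over $\QQ$. In that case the value of a Laurent polynomial is the least $w$-weight of its terms. If $\nu$ is full, then $K$ is finite over the subfield generated by any $d$ elements with independent values. Hence the value group of $\nu$ is finitely generated and its residue field is $k$.

\begin{Proposition}\label{prop:monomial}
Any finitely many full valuations of $K$ are monomial in one set of coordinates.
\end{Proposition}

The proof alternates monomial substitutions with translations, as in Zariski's method of local uniformization \cite{Za}. The translations come from the next lemma. It relies on Kuhlmann's stability theorem \cite[Theorem 1.1]{Ku} in the following form. Let $F$ be the henselization of $k(x_1,\ldots,x_r)$ at a monomial valuation. Then the degree of every finite extension of $F$ equals its ramification index.

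\begin{Lemma}\label{lem:translate}
Let $\nu$ be full, and let $x$ be coordinates such that $\nu(x_1),\ldots,\nu(x_r)$ are a basis of a group $\Lambda$, where $r<d$. Then $\nu(x_d-a)\notin\Lambda$ for some $a\in k(x_1,\ldots,x_r)$.
\end{Lemma}

\begin{proof}
Let $K'=k(x_1,\ldots,x_r)$, and extend $\nu$ to an algebraic closure of $K$. By Abhyankar's inequality, the values on $K'(x_d)$ have rational rank $r+1$. So some polynomial in $K'[x_d]$ has its value outside $\QQ\Lambda$. Factoring it, we find $b$ algebraic over $K'$ with $\nu(x_d-b)\notin\QQ\Lambda$. If $r=0$ we take $a=b$.

Otherwise let $F$ be the henselization of $K'$. It has value group $\Lambda$, and $K'$ is dense in $F$ because $\nu$ has rank one. By the stability theorem, $F(b)$ has a basis over $F$ that contains $1$ and whose values lie in distinct cosets of $\Lambda$. Expanding in this basis gives $b=a'+b'$, where $a'\in F$ and either $b'=0$ or $\nu(b')\in\QQ\Lambda\setminus\Lambda$. Then
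$$\nu(x_d-a')\,=\,\min\bigl(\nu(x_d-b),\,\nu(b')\bigr)\ \notin\ \Lambda.$$
Any $a\in K'$ sufficiently close to $a'$ has the same property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:monomial}]
Suppose that $\nu_1,\ldots,\nu_l$ are monomial in $x$, and that a further full valuation $\nu$ is not. Let $\Lambda$ be the group generated by the $\nu(x_j)$. It has rank $r<d$. We find new coordinates in which the $\nu_i$ are still monomial and $\Lambda$ is strictly larger. The value group of $\nu$ is finitely generated, so after finitely many such steps $\nu$ is monomial too.

After a monomial substitution, $\nu(x_1),\ldots,\nu(x_r)$ are a basis of $\Lambda$, the other $\nu(x_j)$ are zero, and $\nu(x_1)\geq0$. Choose $c\in k^*$ different from the $\nu$-residue of $x_d$, and put $\rho=(x_d-c)^2/x_d$. Then
$$\nu(\rho)=0\qquad\hbox{and}\qquad\nu_i(\rho)=-|\nu_i(x_d)|<0.$$
Replace $x_1$ by $x_1\rho^M$ with $M$ large. This is a change of coordinates because $d\geq2$. It leaves $\nu(x)$ unchanged, keeps each $\nu_i$ monomial, and makes $\nu_i(x_1)<0$. Subtracting from $x_1$ its $\nu$-residue, we get $\theta\in k(x_1)$ with
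$$\nu(\theta)>0\qquad\hbox{and}\qquad\nu_i(\theta)<0\quad(i=1,\ldots,l).$$

Take $a$ as in Lemma \ref{lem:translate}, and put $\tilde a=a/(1+\theta^{M'})\in k(x_1,\ldots,x_{d-1})$. For large $M'$ we have
$$\nu(a-\tilde a)=\nu(a)+M'\nu(\theta)>\nu(x_d-a),\qquad\nu_i(\tilde a)=\nu_i(a)-M'\nu_i(\theta)>\nu_i(x_d).$$
Replace $x_d$ by $x_d-\tilde a$. This leaves every $\nu_i(x)$ unchanged, and the new value $\nu(x_d)$ lies outside $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
Let $\gamma$ be one of the given points. Choose $d$ of its entries that are independent over $\QQ$. A valuation with $\nu(f)=\gamma$ is full, and its restriction to the subfield generated by the corresponding $f_i$ is determined by $\gamma$. Since $K$ is finite over this subfield, there are only finitely many such valuations. Use Proposition \ref{prop:monomial} to make all of them monomial, for all the given points at once. By \eqref{eq:val}, each $v$ in \eqref{eq:push} now has the form $(w,\psi(w))$ with $w$ very general. It therefore lies in $\widehat C_\emptyset$ for a $d$-dimensional cone $C$, where $[\cT(G)]=1$ by Lemma \ref{lem:cones}.
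\end{proof}

\section{From the image of $\Psi$ to the Newton polytope}

Theorem \ref{thm:mult} gives equality at finitely many points. We now show that this is enough to determine all of $\cT(I)$, and hence $Q$.

\subsection{Any codimension}
By a {\em balanced fan} we mean the weight function of a balanced rational $d$-dimensional fan in $\RR^n$ with non-negative integer weights. The push-forward of a balanced fan $B$ to a $d$-dimensional coordinate subspace has constant weight. Let $\deg B$ be the sum of these $\binom nd$ constants.

\begin{Theorem}\label{thm:hull}
In suitable coordinates, $\delta\cdot[\cT(I)]$ is the unique balanced fan of least degree that is $\geq[\Psi]$.
\end{Theorem}

\begin{proof}
Consider a maximal cone of a balanced fan $B$. Its weight times the primitive Pl\"ucker vector of its span has all entries at most $\deg B$ in absolute value. Hence only the zero fan has degree zero, and a bound on the degree leaves finitely many possible spans and weights. In each of these spans, choose hyperplanes that contain its intersections with the others. By balancing, the weight is constant on each chamber of this arrangement. So there are only finitely many balanced fans of bounded degree.

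Let $B_0=\delta\cdot[\cT(I)]$, and let $B\neq B_0$ be a balanced fan with $\deg B\leq\deg B_0$. If $B\geq B_0$, then $B-B_0$ would be a non-zero balanced fan of degree at most zero. Hence $B(\gamma_B)<B_0(\gamma_B)$ at some very general point $\gamma_B$. Apply Theorem \ref{thm:mult} to the finitely many points $\gamma_B$. In the resulting coordinates $B_0\geq[\Psi]$, while none of the fans $B$ satisfies $B\geq[\Psi]$.
\end{proof}

\subsection{Hypersurfaces}
For $n=d+1$ we can list the vertices of $Q$ directly. Let $v\in\RR^n$ have entries that are linearly independent over $\QQ$. If $\Psi(w)$ lies on the line $v+\RR e_i$, then $w$ is very general, so $\Psi$ is linear near $w$. Let $\det_i(w)$ be the determinant of this linear map with its $i$th row deleted, and put
$$u_i^\pm(v)\ =\sum_{w\,:\,\Psi(w)\,\in\,v\pm\RR_{>0}e_i}|{\det}_i(w)|.$$

\begin{Theorem}\label{thm:vertices}
Let $n=d+1$. In suitable coordinates, the vertices of $\delta Q$ are precisely the vectors $(u_1^+(v),\ldots,u_n^+(v))$, where $v$ runs over the maximizers of $\sum_i\bigl(u_i^+(v)+u_i^-(v)\bigr)$.
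\end{Theorem}

\begin{proof}
We use the ray shooting rule of \cite[Theorem 2.2]{DFS}. Along the line $v+\RR e_i$, the $i$th entry of the minimizing vertex of $Q$ decreases from $\deg_{y_i}(g)$ to $0$. It drops at the finitely many points $\gamma$ where the line crosses $\cT(I)$, and these points are very general. The drop at $\gamma$ is $[\cT(I)](\gamma)\cdot|p_i|$, where $p$ is the primitive normal vector of $\cT(I)$ at $\gamma$. If $\Psi(w)=\gamma$, then $|\det_i(w)|$ is $|p_i|$ times the lattice index of $\Psi$ at $w$. Therefore $[\Psi]\leq\delta\cdot[\cT(I)]$ implies
$$u_i^+(v)\,\leq\,\delta\cdot\face_v(Q)_i\qquad\hbox{and}\qquad u_i^-(v)\,\leq\,\delta\cdot\bigl(\deg_{y_i}(g)-\face_v(Q)_i\bigr).$$
So the sum to be maximized is at most $\delta\sum_i\deg_{y_i}(g)$. When it reaches this bound, $u^+(v)$ is the vertex $\delta\cdot\face_v(Q)$.

Choose one $v$ in the normal cone of each vertex of $Q$, and apply Theorem \ref{thm:mult} to all crossing points on the corresponding lines. In the resulting coordinates the bound is reached at each chosen $v$, so every vertex is obtained.
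\end{proof}

Theorems \ref{thm:hull} and \ref{thm:vertices} hold in every characteristic. The cone formula \eqref{eq:main} uses characteristic zero only to obtain the tower $X$, so it holds whenever such a tower exists. We have not proved it in positive characteristic without that assumption.

\end{document}
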